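# Counting exponentials: a short proof of the rigidity theorem for Hirschman–Widder densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belton, Guillot, Khare and Putinar proved that a polynomial in a generic Hirschman–Widder density is a Pólya frequency function only if the polynomial is a homothety. They also treated densities whose rates form an arithmetic progression. We give a short, self-contained proof of their whole theorem by comparing two integers: the number of terms of an exponential polynomial and its order of vanishing at the origin. The proof does not use Schoenberg's representation theorem. It gives an explicit exceptional set and a bound on the size of a negative minor. We also remove the theorem's irrationality hypothesis.

## 1. Introduction

A function $f:\mathbb R\to\mathbb R$ is *totally non-negative* (TN) if
$$\det[f(x_i-y_j)]_{i,j=1}^n\ge0$$
for all $n\ge1$, $x_1<\dots<x_n$ and $y_1<\dots<y_n$. It is a *Pólya frequency* (PF) function if it is also integrable and non-zero at two or more points.

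Let $\theta$ be the indicator function of $[0,\infty)$. For $m\ge2$ and $\alpha\in(0,\infty)^m$, call the numbers $a_j=1/\alpha_j$ the *rates*. The *Hirschman–Widder density* $\Lambda=\Lambda_\alpha$ is the convolution of the $m$ functions $\theta(x)a_je^{-a_jx}$. It is continuous, vanishes on $(-\infty,0]$, and has Laplace transform
$$\int_0^\infty e^{-sx}\Lambda(x)\,dx=\prod_{j=1}^m\frac{a_j}{s+a_j}.\tag{1}$$

**Theorem 1** (Belton–Guillot–Khare–Putinar [1, Theorem 1.4]).

1. *Let $m\ge3$. There is a Lebesgue null set $\mathcal N\subset(0,\infty)^m$ with the following property. If $\alpha\notin\mathcal N$, $p$ is a real polynomial and $p\circ\Lambda_\alpha$ is PF, then $p(t)=ct$ with $c>0$.*
2. *Let $m\ge2$, and let $a_1,\dots,a_m$ form an arithmetic progression. Then $c\Lambda_\alpha^n$ is PF for every $c>0$ and every integer $n\ge1$. If moreover $\alpha_1=\alpha_m$ or $\alpha_1/\alpha_2$ is irrational, then $p\circ\Lambda_\alpha$ is not PF for any other real polynomial $p$.*

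### Previous work

These densities go back to Hirschman and Widder [4]. Schoenberg [7] characterized PF functions by the property that the reciprocal of the Laplace transform is an entire function in the Laguerre–Pólya class. Khare [6] studied the powers of $\Lambda$ for $m=2$. Part 1 for $m=3$ and monomial $p$ was proved in [2]. See [3] for a survey.

The only earlier proof of Theorem 1 known to me is the one in [1]. It uses Schoenberg's theorem to reduce the problem to showing that the Laplace transform of $p\circ\Lambda$ has a non-constant numerator. For part 1, this numerator is evaluated at two poles using Vandermonde formulas. The difference of the two values gives a polynomial in the rates, which a degree estimate shows to be non-zero. The zero sets of all these polynomials are then put into $\mathcal N$. The estimate does not cover monomials when $m=3$, so that case is imported from [2]. Part 2 takes two further numerator computations.

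### What is new

Here all the negative assertions of Theorem 1 come from one chain of inequalities, (4) below. No numerator or partial-fraction coefficient is computed, and $m=3$ is not a special case. A short determinant argument replaces Schoenberg's theorem. The complete proof is in Sections 2 and 3.

The method also gives three improvements.

- One can take $\mathcal N$ to consist only of those $\alpha$ whose rates are linearly dependent over $\mathbb Q$. The additional hypersurfaces in [1] are unnecessary.
- In part 2, the hypothesis "$\alpha_1=\alpha_m$ or $\alpha_1/\alpha_2$ is irrational" can be deleted (Theorem 3).
- Total non-negativity fails at an explicit order, which depends on $p$ only through the degree of its lowest term (Corollary 4).

## 2. Number of terms versus order of vanishing

A non-zero *exponential polynomial* is a function on $\mathbb R$ of the form
$$G(x)=\sum_{b\in B}P_b(x)e^{-bx},$$
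where $B\subset\mathbb R$ is finite and non-empty and the $P_b$ are non-zero real polynomials. Call the elements of $B$ the *exponents* of $G$, and put
$$\rho(G)=\sum_{b\in B}(1+\deg P_b),\qquad \nu(G)=\text{the order of vanishing of $G$ at }0.$$

The number $\rho(G)$ is the least order of a non-trivial homogeneous linear differential equation with constant coefficients satisfied by $G$. A non-zero solution of an equation of order $\rho$ cannot vanish to order $\rho$ at a point. Hence
$$\nu(G)+1\le\rho(G).\tag{2}$$

**Lemma 2.** *If $G$ is a non-zero exponential polynomial and $f=\theta G$ is TN, then $\rho(G)=\nu(G)+1$.*

*Proof.* Write $G(x)=cx^r+O(x^{r+1})$, where $r=\nu(G)$. Since $f\ge0$, we have $c>0$. For $h>0$, consider the difference quotients
$$\Delta_h^jf(x)=h^{-j}\sum_{l=0}^j(-1)^{j-l}\binom jl f(x+lh).$$
If $x_0>\dots>x_n$, then $\det[f(x_i+jh)]_{i,j=0}^n\ge0$, because the $x_i$ and the $y_j=-jh$ are both decreasing. Triangular column operations with positive diagonal entries $h^{-j}$ give
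$$\det[\Delta_h^jf(x_i)]_{i,j=0}^n\ge0.\tag{3}$$

Fix $x_0>\dots>x_{r+1}>0$. Taking $n=r+1$ in (3) and letting $h\to0$, we get
$$W:=\det[G^{(j)}(x_i)]_{i,j=0}^{r+1}\ge0.$$

Now take $n=r+2$ and $x_{r+2}=-h$. We have $f(-h)=0$, while $f=G$ at $0,h,2h,\dots$. So the entries in the last row of (3) are
$$\Delta_h^jf(-h)=\Delta_h^jG(-h)-(-h)^{-j}G(-h)=O(1)-\bigl(c+O(h)\bigr)(-h)^{r-j}.$$
After multiplication by $h^2$, this row tends to $(0,\dots,0,-c)$. The other entries tend to $G^{(j)}(x_i)$. Thus (3) gives $-cW\ge0$, and so $W=0$.

This holds for all $x_0>\dots>x_{r+1}>0$. Therefore the vectors $(G(x),G'(x),\dots,G^{(r+1)}(x))$, $x>0$, lie in a common hyperplane through the origin of $\mathbb R^{r+2}$. So $G$ satisfies a non-trivial homogeneous constant-coefficient equation of order at most $r+1$ on $(0,\infty)$, and by analyticity on $\mathbb R$. Hence $\rho(G)\le r+1$, and (2) gives equality. ∎

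*Remark.* Passing to derivatives by letting nodes coalesce is a standard device in total positivity [5]. For integrable $f$, the lemma is also a consequence of Schoenberg's theorem. Indeed, the Laplace transform of $f$ is a rational function with $\rho(G)$ poles, counted with multiplicity, and it decays exactly like $s^{-\nu(G)-1}$. It therefore has $\rho(G)-\nu(G)-1$ zeros, and Schoenberg's theorem says that it has none.

## 3. Proof of Theorem 1

Partial fractions in (1) give $\Lambda=\theta g$, where $g$ is an exponential polynomial whose exponents are exactly the rates and $\rho(g)=m$. Since $\Lambda$ is continuous, $g(0)=0$.

### Reduction to monomials

Call the rates *separated* if a sum of $k$ rates, with repetitions allowed, never equals a sum of $l\ne k$ rates.

**Claim.** *If the rates are separated and $p\circ\Lambda$ is PF, then $p(t)=ct^k$ with $c>0$ and $k\ge1$, and $\rho(g^k)\le k(m-1)+1$.*

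Clearly $p\neq0$, and integrability on $(-\infty,0)$ forces $p(0)=0$. So $p\circ\Lambda=\theta\cdot p(g)$. Write $p(t)=\sum_{n\in K}p_nt^n$ with every $p_n\ne0$, and let $k=\min K$. Then
$$\sum_{n\in K}\rho(g^n)=\rho(p(g))=\nu(p(g))+1=\nu(g^k)+1\le\rho(g^k).\tag{4}$$
The first equality holds because the exponents of $g^n$ are sums of $n$ rates, so different powers share no exponent. The second is Lemma 2. The third holds because $g(0)=0$. The inequality is (2).

Every summand on the left is positive, so $K=\{k\}$ and equality holds throughout. Since $\nu(g)\le m-1$ by (2), we get
$$\rho(g^k)=k\nu(g)+1\le k(m-1)+1.$$
Finally, $p_k>0$ because $p\circ\Lambda\ge0$. This proves the Claim.

### Part 1

Let $\mathcal N$ be the set of $\alpha$ whose rates are linearly dependent over $\mathbb Q$. These rate vectors lie on countably many hyperplanes, and $a\mapsto\alpha$ is a diffeomorphism of $(0,\infty)^m$. So $\mathcal N$ is null.

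Suppose that $\alpha\notin\mathcal N$ and $p\circ\Lambda$ is PF. The rates are separated, so the Claim gives $p(t)=ct^k$ with $c>0$. By independence, distinct terms in the multinomial expansion of $g^k$ have distinct exponents, so nothing cancels. If $k\ge2$, the exponents of $g^k$ therefore include the $k(m-1)+2$ distinct numbers
$$ka_1,\qquad (k-i)a_1+ia_j\quad(1\le i\le k,\ 2\le j\le m),\qquad (k-1)a_2+a_3.$$
This contradicts the bound in the Claim. Hence $k=1$.

### Part 2

Write $a_j=a_1+(j-1)\delta$ with $\delta\in\mathbb R$. A sum of $k$ rates lies in $ka_1+\mathbb Z\delta$. If $\alpha_1=\alpha_m$, or if $\alpha_1/\alpha_2=1+\delta/a_1$ is irrational, then $a_1\notin\mathbb Q\delta$. The rates are then separated, and the Claim excludes every polynomial other than $ct^n$ with $c>0$ and $n\ge1$.

It remains to show that $\Lambda^n$ is PF. The following is a uniform version of the beta-integral calculation in [1]. Put
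$$u(x)=\int_0^xe^{-\delta t}\,dt,\qquad I_N(s)=\int_0^\infty e^{-sx}u(x)^N\,dx.$$
For large $s$, integration by parts gives $I_N(s)=(N/s)I_{N-1}(s+\delta)$, so
$$I_N(s)=\frac{N!}{s(s+\delta)\cdots(s+N\delta)}.$$
Compare $I_N(s+b)$ with (1). By uniqueness of the Laplace transform, $\theta(x)e^{-bx}u(x)^N$ is a positive multiple of the Hirschman–Widder density with rates $b,b+\delta,\dots,b+N\delta$, provided that $N\geq1$ and these numbers are positive. In particular,
$$g(x)=Ce^{-a_1x}u(x)^{m-1}\quad\text{for some }C>0.\tag{5}$$
Taking $n$th powers shows that $\Lambda^n$ is a positive multiple of the Hirschman–Widder density with rates $na_1+j\delta$, $0\le j\le n(m-1)$. These rates lie between $na_1$ and $na_m$, so they are positive.

Finally, every Hirschman–Widder density is PF. We recall the classical argument [7]. In the matrix $[\theta(x_i-y_j)]$, each row consists of ones followed by zeros, and the number of ones is non-decreasing in $i$. So the matrix has a zero row, has two equal rows, or is unit lower triangular. Thus $\theta$ is TN. Rescaling rows and columns shows that $\theta(x)ae^{-ax}$ is TN for $a>0$. Convolution of bounded integrable functions preserves TN, by the integral form of the Cauchy–Binet formula:
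$$\det[(f_1*f_2)(x_i-y_j)]=\int_{t_1<\dots<t_n}\det[f_1(x_i-t_l)]\,\det[f_2(t_l-y_j)]\,dt.$$
This completes the proof of Theorem 1. ∎

## 4. Two strengthenings

This section is not needed for Theorem 1. When the rates are not separated, terms from different powers of $g$ can cancel. For arithmetic progressions, we show that too many terms still survive.

**Theorem 3.** *Let $m\ge2$, and let the rates form any arithmetic progression. For a real polynomial $p$, the function $p\circ\Lambda$ is PF if and only if $p(t)=ct^n$ with $c>0$ and $n\ge1$.*

We use the classical lemma behind Descartes' rule of signs, usually attributed to Segner: *multiplying a non-zero real Laurent polynomial $H=\sum h_iz^i$ by $1-z$ increases the number of sign changes in its non-zero coefficients by at least one.*

To see this, divide the non-zero $h_i$ into maximal runs of constant sign. At the first index $i$ of each run, the new coefficient $h_i-h_{i-1}$ has the sign of that run. The top coefficient of $(1-z)H$ then supplies one more sign change, since its sign is opposite to that of the last run.

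*Proof of Theorem 3.* By Theorem 1, we need only prove necessity, and only when $\delta\ne0$. Reordering the rates, assume $\delta>0$. Put $a=a_1$ and $z=e^{-\delta x}$. By (5), after rescaling $g$ and the variable of $p$ by positive constants, we may take
$$g=e^{-ax}(1-z)^{m-1}.$$

As before, $p\ne0$ and $p(0)=0$. Write $p(t)=\sum_{l=k}^np_lt^l$ with $k\ge1$ and $p_kp_n\ne0$, and suppose that $n>k$. Put $r=\nu(p(g))=k(m-1)$. By Lemma 2, $p(g)$ has exactly $r+1$ exponents.

The exponents of $g^l$ lie in $la+\mathbb Z\delta$. Let $L$ be the set of $l\in\{k,\dots,n\}$ for which $q_l=(n-l)a/\delta$ is an integer. The terms of $p(g)$ with exponents in $na+\mathbb Z\delta$ then add up to
$$\sum_{l\in L}p_lg^l=e^{-nax}(1-z)^rH(z),\qquad H(z)=\sum_{l\in L}p_lz^{-q_l}(1-z)^{(l-k)(m-1)}.$$
The summand of $H$ with $l=n$ is $p_n(1-z)^d$, where $d=(n-k)(m-1)\ge1$. Every other summand has degree at most $d-2$, since $q_l\ge1$ and $(l-k)(m-1)\le d-1$. So the coefficients of $z^d$ and $z^{d-1}$ in $H$ are non-zero and of opposite signs.

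It follows that $(1-z)^rH$ has at least $r+1$ sign changes, and hence at least $r+2$ non-zero coefficients. Thus $p(g)$ has at least $r+2$ exponents, a contradiction. So $n=k$, and $p_n>0$ because $p\circ\Lambda\ge0$. ∎

**Corollary 4.** *Let $p$ be a non-zero real polynomial whose lowest term has degree $k\ge1$. Suppose that one of the following holds.*

- *The rates are linearly independent over $\mathbb Q$, $m\ge3$, and $\deg p\ge2$.*
- *The rates form an arithmetic progression, and $p$ has at least two non-zero terms.*

*Then the kernel $p(\Lambda(x-y))$ has a negative minor of size at most $k(m-1)+3$.*

*Proof.* The proof of Lemma 2 uses only minors of sizes $1$, $r+2$ and $r+3$. For $G=p(g)$ we have $r=k\nu(g)\le k(m-1)$. Once $p\neq0$ and $p(0)=0$ are known, the proofs of Theorem 1(1) and Theorem 3 use the PF hypothesis only through Lemma 2 and the inequality $p\circ\Lambda\ge0$. So they give the same contradiction if all minors of size at most $k(m-1)+3$ are non-negative. ∎

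In particular, if $p'(0)\ne0$, there is a negative minor of size at most $m+2$, whatever the degree of $p$.
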